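\documentclass[12pt]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\def\eps{{\varepsilon}}
\def\E{{\mathbb E}}
\def\proof{\noindent {\bf Proof }}
\def\qed{~~\vrule height8pt width4pt depth0pt}

\title{A short proof of Gao's theorems on rooted cubic maps with high genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao proved that the genus of a random rooted cubic map with $2n$ vertices is asymptotically normal. He also found the asymptotic number of these maps with genus $g$, up to an undetermined analytic factor, when $(n-2g)/\ln n$ stays in a compact subset of $(0,2)$. We give a short proof of both theorems from two textbook identities for the characters of the symmetric group. The main step is an elementary inequality for the ribbons that can be added to a Young diagram. The proof identifies the analytic factor, and it applies whenever the number of faces is $O(\ln n)$.
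\end{abstract}

\section{Introduction}

Cubic maps of nearly maximal genus have been studied from two sides, in map enumeration and in the theory of random surfaces. By a {\em map} we mean a cellular embedding of a connected graph, with loops and multiple edges allowed, in a closed oriented surface. It is {\em cubic} when every vertex has degree 3, and {\em rooted} when one half-edge is distinguished. Among the rooted cubic maps with $2n$ vertices, let $C_{n,g}$ count those of genus $g$ and let $J_{n,f}$ count those with $f$ faces. Euler's formula gives
\begin{equation}\label{eq:euler}
C_{n,g}=J_{n,n+2-2g}.
\end{equation}

We use the usual encoding by rotation systems \cite[Chapter~1]{LZ}. Put $N=6n$, and write $\kappa(\tau)$ for the number of cycles of a permutation $\tau$. A cubic map with half-edges labeled $1,\dots,N$ is a pair of permutations $\sigma,\alpha$, of cycle types $3^{2n}$ and $2^{3n}$, which generate a transitive group. It has $\kappa(\sigma\alpha)$ faces. A rooted map has $(N-1)!$ labelings in which the root gets label 1, and the $N!/(3^{2n}(2n)!)$ possible permutations $\sigma$ are all conjugate. This yields the following.

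\begin{prop}\label{prop:model}
Fix $\sigma$ of type $3^{2n}$, and choose $\alpha$ uniformly among the $(N-1)!!$ permutations of type $2^{3n}$. Then
\[
J_{n,f}=M_n\Pr\bigl(\langle\sigma,\alpha\rangle\text{ is transitive and }\kappa(\sigma\alpha)=f\bigr),
\]
where, by Stirling's formula,
\begin{equation}\label{eq:M}
M_n:=\frac{6n\,(6n-1)!!}{3^{2n}(2n)!}\sim\frac{3}{\pi}\,n!\,6^n .
\end{equation}
\end{prop}

Gao \cite{Gao} proved a central limit theorem for $(C_{n,g}:g\ge0)$ and obtained the formula
\begin{equation}\label{eq:gao}
C_{n,g}\sim \frac{\sqrt{2}}{3}K\left(\frac{n-2g}{\ln n} \right)\left(\frac{\ln n}{n-2g}\right)^2 6^n\frac{(n-1)!}{(n-2g)!} (\ln n)^{n-2g}
\end{equation}
for some analytic function $K$. The 2022 preprint states it uniformly for $(n-2g)/\ln n\in[\eps,2-\eps]$, and the journal version states it for closed subintervals of $(0,1)$. His proof starts from the quadratic recursion that Goulden and Jackson \cite{GJ} extracted from the KP hierarchy. It proceeds through two computer-assisted inductions, an analysis of the recursion at complex arguments, and the limit theorems of \cite{GR}.

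On the side of random surfaces, Gamburd \cite{Gam} showed, for even $n$, that $\sigma\alpha$ is close in total variation to a uniform even permutation when $\sigma$ is also random. A central limit theorem for the genus follows. Fleming and Pippenger \cite{FP} estimated the moments, and Budzinski, Curien and Petri \cite{BCP} obtained the limit law by a peeling argument. The work closest to ours is that of Chmutov and Pittel \cite{CP}, who treated both parities and bounded the total variation distance, as well as the probability of intransitivity, by $O(1/n)$. They state their local limit theorem only near the mean. However, these two bounds and the known asymptotics of Stirling numbers \cite{Hw} are enough to give \eqref{eq:gao} on closed subintervals of $(0,e)$. That route uses the Diaconis--Shahshahani inequality, the character bound of Larsen and Shalev \cite{LS} or of Fomin and Lulov \cite{FL}, an estimate for sums of negative powers of character degrees, and a separate analysis of diagrams with a long first row.

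We take from \cite{Gam,CP} the idea that the trivial and sign characters dominate, ultimately because $\frac12+\frac13<1$. We apply it to the character expansion of the face polynomial, which goes back to Jackson \cite{Jac} and to Jackson and Visentin \cite{JV}. No character degrees occur in that expansion, and one elementary inequality (Lemma~\ref{lem:key}) replaces all four ingredients just listed. The proof needs neither the Goulden--Jackson recursion nor any machine computation.

Section~2 recalls the two character identities and states the theorems. Section~3 contains the proofs, and Section~4 gives some closing comments.

\section{The results}

We identify a partition $\lambda\vdash m$ with its Young diagram. The cell $u=(i,j)$, in row $i$ and column $j$, has {\em content} $c(u)=j-i$. An {\em $r$-ribbon} is an edge-connected skew diagram with $r$ cells and no $2\times2$ square. The contents of its cells are $r$ consecutive integers. Let $\chi^\lambda$ be the irreducible character indexed by $\lambda$. When $r\mid m$, let $\chi^\lambda_r$ be its value at the cycle type $r^{m/r}$. The following facts are in \cite[Sections 7.17, 7.18 and 7.21]{Sta}.

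\begin{prop}\label{prop:char}
\begin{itemize}
\item[(a)] If $r\mid m$ and $\nu\vdash m+r$, then $\chi^\nu_r=\sum\pm\chi^\lambda_r$, where the sum is over the $\lambda\vdash m$ for which $\nu/\lambda$ is an $r$-ribbon.
\item[(b)] For every permutation $\tau$ of $m$ elements,
\[
y^{\kappa(\tau)}=\frac1{m!}\sum_{\lambda\vdash m}\chi^\lambda(\mathrm{id})\,\chi^\lambda(\tau)\prod_{u\in\lambda}(y+c(u)).
\]
\end{itemize}
\end{prop}

Part (a) is the Murnaghan--Nakayama rule; we shall not need the signs. Part (b) is the Schur expansion of a power sum symmetric function, evaluated by the hook-content formula.

By Schur's lemma, the average of $\alpha$ over its conjugacy class acts in the representation $\lambda$ as the scalar $\chi^\lambda_2/\chi^\lambda(\mathrm{id})$. Thus $\E\,\chi^\lambda(\sigma\alpha)=\chi^\lambda_2\chi^\lambda_3/\chi^\lambda(\mathrm{id})$, and part (b) gives the expansion mentioned above.

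\begin{cor}\label{cor:Q}
For $\sigma$ and $\alpha$ as in Proposition~\ref{prop:model},
\begin{equation}\label{eq:Q}
Q_n(y):=\E\,y^{\kappa(\sigma\alpha)}=\frac1{N!}\sum_{\lambda\vdash N}\chi^\lambda_2\,\chi^\lambda_3\prod_{u\in\lambda}(y+c(u)).
\end{equation}
\end{cor}

From this we shall deduce the next two theorems, which contain Theorems~1 and~2 of the preprint \cite{Gao}. The two laws in Theorem~\ref{thm:clt} are called there the genus distribution and the region distribution of cubic graphs.

\begin{thm}\label{thm:clt}
Choose a rooted cubic map with $2n$ vertices uniformly at random.
\begin{itemize}
\item[(a)] Its genus is asymptotically normal, with mean $\frac12(n-\ln n)+O(1)$ and variance $\frac14\ln n+O(1)$.
\item[(b)] Its number of faces is asymptotically normal, with mean $\ln n+O(1)$ and variance $\ln n+O(1)$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:asy}
Let $G(y)=6^y/\Gamma(1+y)$, and fix $B>0$. Write $k=n+1-2g$. As $n\to\infty$, uniformly for $0\le k\le B\ln n$,
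\begin{equation}\label{eq:main}
C_{n,g}\sim\frac1\pi\,G\left(\frac{k}{\ln n}\right)6^n\,(n-1)!\,\frac{(\ln n)^k}{k!}.
\end{equation}
In particular, \eqref{eq:gao} holds uniformly for $(n-2g)/\ln n$ in any compact subset of $(0,\infty)$, with the entire function
\[
K(y)=\frac{3\cdot 6^y}{\sqrt2\,\pi\,\Gamma(y)}.
\]
\end{thm}

\section{Proofs of Theorems 1 and 2}

Fix $A>0$. Implied constants may depend on $A$, but not on $\rho\in(0,A]$. For a polynomial $P(y)=\sum_f p_fy^f$ put
\[
\|P\|_\rho=\sum_f|p_f|\rho^f .
\]
This norm is submultiplicative. Write $(y)_m=y(y+1)\cdots(y+m-1)$, and give $\lambda\vdash m$ the weight
\[
w(\lambda)=\frac{1}{(A)_m}\prod_{u\in\lambda}\bigl(A+|c(u)|\bigr).
\]

\begin{lemma}\label{lem:w}
Let $\lambda\vdash m$ and $0<\rho\le A$.
\begin{itemize}
\item[(a)] $\bigl\|\prod_{u\in\lambda}(y+c(u))\bigr\|_\rho\le(\rho)_m\,w(\lambda)$.
\item[(b)] If $\lambda$ is neither a single row nor a single column, then $w(\lambda)\le\frac{A+1}{A+m-1}$.
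\end{itemize}
\end{lemma}

\proof List the cells $(i,j)$ as $u_1,\dots,u_m$ in order of increasing $i+j$. The first $l$ cells form a Young diagram, so $|c(u_l)|\le l-1$. Hence $(\rho+|c(u_l)|)/(\rho+l-1)$ is nondecreasing in $\rho$, and multiplying over $l$ gives (a).

In case (b), the first $l$ cells form neither a row nor a column once $l\ge3$, and then $|c(u_l)|\le l-2$. Hence $\prod_u(A+|c(u)|)\le(A+1)\cdot(A)_{m-1}$. \qed

\medskip

The next lemma is the main step.

\begin{lemma}\label{lem:key}
Fix an integer $r\ge2$ and a real number $\theta>1/r$. Then
\[
Z_m:=\sum_{\lambda\vdash m}|\chi^\lambda_r|\,w(\lambda)^\theta
\]
is bounded as $m$ runs over the multiples of $r$.
\end{lemma}

\proof For an $r$-ribbon $R$ and a real $x\ge0$, put
\[
v(R)=\prod_{u\in R}\bigl(A+|c(u)|\bigr)^\theta,\qquad
\phi(x)=\prod_{i=0}^{r-1}(A+x+i)^\theta .
\]
Adding $R$ to $\lambda\vdash m$ multiplies $w(\lambda)^\theta$ by $v(R)/\phi(m)$. We claim that, for large $m$ and uniformly in $\lambda\vdash m$,
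\begin{equation}\label{eq:ribbon}
\sum_R v(R)\le\phi(m)+O(1),
\end{equation}
where $R$ runs over the $r$-ribbons that can be added to $\lambda$. Given this, Proposition~\ref{prop:char}(a) and the triangle inequality yield
\[
Z_{m+r}\le\bigl(1+O(m^{-r\theta})\bigr)Z_m,
\]
and the lemma follows because $r\theta>1$.

To prove \eqref{eq:ribbon}, note that $R$ is determined by its interval of contents: on each diagonal that it meets, it occupies the first cell outside $\lambda$. So at most $r+2$ ribbons contain a cell of content $-1$, $0$ or $1$, and these contribute $O(1)$.

For each of the other ribbons, let $x_R=\min_{u\in R}|c(u)|\ge2$, so that $v(R)=\phi(x_R)$. Suppose that $R$ has positive contents, and that its cell of content $x_R$ is in row $i$. The left neighbor of this cell is not in $R$, so it is in $\lambda$. Therefore $x_R-1=\lambda_i-i$, which is the number of cells of positive content in row $i$ of $\lambda$. Different ribbons give different rows, since $i$ determines $x_R$. In the same way, the ribbons with negative contents give different columns of $\lambda$, and $x_R-1$ counts the cells of negative content in the corresponding column. No cell is counted twice, and $(1,1)$ is not counted at all. Hence
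\[
\sum(x_R-1)\le m-1 .
\]

As $x\to\infty$, the function $\psi(x)=\phi(x)/(x-1)$ tends to infinity, and its logarithmic derivative is asymptotic to $(r\theta-1)/x>0$. So, for large $m$, we have $\psi(x)\le\psi(m)$ throughout $2\le x\le m$. It follows that
\[
\sum\phi(x_R)\le\psi(m)\sum(x_R-1)\le\phi(m),
\]
which proves \eqref{eq:ribbon}. \qed

\medskip

Define
\[
P_n(y)=\frac1{M_n}\sum_{f\ge1}J_{n,f}\,y^f,\qquad
U_n(y)=\frac{(y)_N+(-1)^n(-y)_N}{N!}.
\]
Since $N$ is even and $\sigma\alpha$ has sign $(-1)^n$, the polynomial $U_n$ is the contribution of the single row and the single column to \eqref{eq:Q}. We may write
\begin{equation}\label{eq:G}
\frac{(y)_N}{N!}=\frac{y\,n^y}{6n}\,G_n(y),\qquad
G_n(y):=n^{-y}\prod_{i=1}^{6n-1}\left(1+\frac yi\right).
\end{equation}
By Euler's product for $1/\Gamma$, the entire functions $G_n$ converge to $G$ uniformly on compact subsets of $\mathbb C$. In particular,
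\begin{equation}\label{eq:size}
(\rho)_N/N!=O(\rho\,n^{\rho-1}).
\end{equation}

\begin{thm}\label{thm:approx}
Uniformly for $n\ge1$ and $0<\rho\le A$,
\[
\|P_n-U_n\|_\rho=O\bigl(\rho\,n^{\rho-11/10}\bigr).
\]
\end{thm}

\proof Split the weight as $w=w^{1/10}\,w^{11/20}\,w^{7/20}$, and note that $\frac{11}{20}>\frac12$ and $\frac7{20}>\frac13$. Corollary~\ref{cor:Q} and Lemma~\ref{lem:w} give
\begin{align*}
\|Q_n-U_n\|_\rho\le{}&\frac{(\rho)_N}{N!}\left(\frac{A+1}{A+N-1}\right)^{1/10}\\
&\times\Bigl(\sum_{\lambda\vdash N}|\chi^\lambda_2|\,w(\lambda)^{11/20}\Bigr)
\Bigl(\sum_{\lambda\vdash N}|\chi^\lambda_3|\,w(\lambda)^{7/20}\Bigr).
\end{align*}
Both sums are bounded, by Lemma~\ref{lem:key}. With \eqref{eq:size} and $\|U_n\|_\rho\le2(\rho)_N/N!$, we get
\begin{equation}\label{eq:QU}
\|Q_n-U_n\|_\rho=O\bigl(\rho\,n^{\rho-11/10}\bigr),\qquad Q_n(\rho)=O(\rho\,n^{\rho-1}).
\end{equation}

By Proposition~\ref{prop:model}, $Q_n-P_n$ is the contribution of the intransitive pairs to $Q_n$. The size of every orbit is divisible by 2 and by 3. So, for an intransitive pair, $\alpha$ preserves the union of some $2j$ cycles of $\sigma$, where $1\le j\le n/2$. Conditioned on preserving a given union, $\alpha$ consists of independent uniform pairings of that set and of its complement. Hence
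\[
\|Q_n-P_n\|_\rho\le\sum_{1\le j\le n/2}b_j\,Q_j(\rho)\,Q_{n-j}(\rho),
\]
where
\[
b_j=\binom{2n}{2j}\frac{(6j-1)!!\,(6n-6j-1)!!}{(6n-1)!!}
=\frac{\binom{2n}{2j}\binom{3n}{3j}}{\binom{6n}{6j}}
\le\frac1{\binom nj}\le\frac{j\,2^{1-j}}{n}.
\]
Here we used $\binom{6n}{6j}\ge\binom{3n}{3j}\binom{2n}{2j}\binom nj$ and $\binom nj\ge(n/j)^j$. By \eqref{eq:QU}, we have $Q_j(\rho)=O(j^A)$ and $Q_{n-j}(\rho)=O(\rho\,n^{\rho-1})$. Since $\sum_j j^{A+1}2^{-j}$ converges, $\|Q_n-P_n\|_\rho=O(\rho\,n^{\rho-2})$. Together with \eqref{eq:QU}, this proves the theorem. \qed

\medskip

\noindent {\bf Proof of Theorem~\ref{thm:clt}} Take $A=2$. For complex $y$ with $|y-1|\le1/30$, we have $|y|-\Re(y)\le1/15<1/10$. Since $|P(y)|\le\|P\|_{|y|}$ for every polynomial $P$, Theorem~\ref{thm:approx} and \eqref{eq:G} show that
\[
n^{1-y}P_n(y)\to yG(y)/6
\]
uniformly in this disk. The limit equals 1 at $y=1$, so $P_n(1)\to1$.

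Let $F_n$ be the number of faces of the random map. For large $n$, and for $s$ in a small fixed disk about 0, we obtain
\[
\E\,e^{sF_n}=\frac{P_n(e^s)}{P_n(1)}=\exp\bigl((e^s-1)\ln n+\eta_n(s)\bigr),
\]
where the functions $\eta_n$ are analytic, uniformly bounded, and zero at $s=0$. By Cauchy's estimates, $\eta_n'$ and $\eta_n''$ are uniformly bounded near 0. Differentiating the exponent at 0 shows that the mean and the variance of $F_n$ are both $\ln n+O(1)$. Taking $s=i\xi/\sqrt{\ln n}$ shows that the characteristic function of $(F_n-\ln n)/\sqrt{\ln n}$ tends to $e^{-\xi^2/2}$. This proves (b). Part (a) follows, since the genus is $(n+2-F_n)/2$. \qed

\medskip

\noindent {\bf Remark} The limit $P_n(1)\to1$ and \eqref{eq:M} also recover the total count $\sum_gC_{n,g}\sim\frac3\pi\,n!\,6^n$ given in \cite{Gao}.

\medskip

\noindent {\bf Proof of Theorem~\ref{thm:asy}} Let $n\ge3$, and put $L=\ln n$ and $f=k+1$. By \eqref{eq:euler}, $C_{n,g}=M_n[y^f]P_n(y)$. Apply Theorem~\ref{thm:approx} with $A=B+1$ and $\rho=f/L$. Since $n^\rho=e^f$ and $k!\,e^f/f^k=f!\,e^f/f^f=O(\sqrt f)$, we get
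\begin{equation}\label{eq:err}
\bigl|[y^f](P_n-U_n)\bigr|\le\rho^{-f}\|P_n-U_n\|_\rho
=O\left(\frac{L^k}{n\,k!}\cdot\frac{\sqrt L}{n^{1/10}}\right).
\end{equation}

The coefficient $[y^f]U_n(y)$ is a multiple of a Stirling cycle number. Its asymptotic behavior is known (see \cite{Hw}), and we derive what we need. Write $G_n(y)=\sum_j a_{n,j}y^j$. As $f\equiv n\pmod 2$, equation \eqref{eq:G} gives
\begin{equation}\label{eq:coef}
[y^f]U_n(y)=\frac1{3n}[y^k]e^{Ly}G_n(y)
=\frac{L^k}{3n\,k!}\sum_{j\ge0}a_{n,j}\frac{k(k-1)\cdots(k-j+1)}{L^j}.
\end{equation}
By compactness, it suffices to prove \eqref{eq:main} along sequences with $n\to\infty$ and $k/L\to t\in[0,B]$. The last fraction in \eqref{eq:coef} lies in $[0,B^j]$, and it tends to $t^j$ for each fixed $j$. Uniform convergence of $G_n$ on $|y|=2B$ gives $a_{n,j}\to[y^j]G(y)$, and also $a_{n,j}=O((2B)^{-j})$ uniformly in $n$ and $j$. By dominated convergence, the sum in \eqref{eq:coef} tends to $G(t)$, which is positive. Thus \eqref{eq:err} is negligible, and
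\[
C_{n,g}\sim M_n\,\frac{L^k}{3n\,k!}\,G(k/L).
\]
Substituting \eqref{eq:M} gives \eqref{eq:main}.

Finally, let $z=(n-2g)/L$ lie in a compact subset of $(0,\infty)$. Then $k/L=z+1/L$, and so, uniformly,
\[
G(k/L)\sim G(z),\qquad \frac{L^k}{k!}\sim\frac1z\,\frac{L^{n-2g}}{(n-2g)!}.
\]
Since $G(z)/(\pi z)=\frac{\sqrt2}3K(z)z^{-2}$, formula \eqref{eq:main} becomes \eqref{eq:gao}. \qed

\medskip

\noindent {\bf Remark} For $k=0$, formula \eqref{eq:main} gives $6^n(n-1)!/\pi$. This agrees with the exact number $2(6g-3)!/(12^g\,g!\,(3g-2)!)$ of rooted cubic maps with one face \cite{WL}. Our function $K$ has $K(1)=9\sqrt2/\pi$, while the function constructed in the preprint \cite{Gao} has $K(1)=9/\pi$. With the latter normalization, the final use of Stirling's formula there gives the prefactor $2/3$ in place of $\sqrt2/3$. The assertion that \eqref{eq:gao} holds for some analytic $K$ is unaffected.

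\section{Conclusion}

Both of Gao's theorems follow from one comparison, Theorem~\ref{thm:approx}, between the faces of a cubic map and the cycles of a uniform permutation of given parity. The comparison in turn rests on the ribbon inequality \eqref{eq:ribbon}. Because it holds for arbitrarily large fixed $\rho$, it gives an explicit asymptotic formula from one face up to any constant multiple of $\ln n$ faces. We have not tracked the dependence of the constants on $A$, so the argument makes no claim when $(n-2g)/\ln n\to\infty$.

\end{document}
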